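\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\def\bbR{{\mathbb R}}
\def\bbZ{{\mathbb Z}}
\def\bbQ{{\mathbb Q}}
\def\bbE{{\mathbf E}}
\def\bbP{{\mathbf P}}
\def\eps{\varepsilon}
\def\qed{\hfill $\square$}

\begin{document}

\title{A short proof of the shape theorem for the frog model
with random initial configuration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the shape theorem of Alves, Machado, Popov and
Ravishankar for the frog model on~$\bbZ^d$. In this model the sites hold
i.i.d.\ numbers of sleeping particles. Those at the origin wake up at
time~$0$, and every awake particle performs a simple random walk and wakes
the particles that it finds. The theorem says that the region visited by
time~$n$, scaled by~$1/n$, approaches a deterministic compact convex set.
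Our proof is the same in all dimensions, allows empty sites, and needs no
moment assumption. Its main step is a supermartingale estimate for a random
directed graph. The only results quoted are the local central limit theorem
and the ergodic theorems of Kingman and Wiener.
\\[.3cm] {\bf Keywords:} frog model, shape theorem, exploration process,
simple random walk
\end{abstract}

\section{Introduction}
This note is about the frog model on~$\bbZ^d$ in discrete time. Each
site~$x$ starts with $\eta(x)$ sleeping particles, the numbers $\eta(x)$
being i.i.d. At time~$0$ the particles at the origin become active. Active
particles move as independent simple random walks (SRWs), and the first
visit to a site activates all the particles that sleep there. One may think
of a rumour, carried by everyone who has heard it, and ask how far it has
spread by time~$n$.

The study of the model began with Telcs and Wormald~\cite{TW}, who proved
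recurrence when there is one particle per site. For that configuration the
shape theorem is due to Alves, Machado and Popov~\cite{AMP}. Ram\'\i rez and
Sidoravicius~\cite{RS} obtained a version in continuous time, and Coletti
and de Lima~\cite{CL} one on abelian groups. The theorem for arbitrary
i.i.d.\ configurations, which is our subject, was proved by Alves, Machado,
Popov and Ravishankar~\cite{AMPR}. Later work on such configurations, such
as the deviation bounds of Kubota~\cite{Ku} and the low density asymptotics
of Fukushima and Kubota~\cite{FK}, takes it as an input. For one particle
per site, Can, Kubota and Nakajima~\cite{CKN} have recently found the exact
rate of upper large deviations of the passage time.

Let us fix the notation. The variables $\eta(x)$, $x\in\bbZ^d$, take values
in $\{0,1,2,\ldots\}$ and have product law~$\nu$. A site~$x$ is {\it
occupied\/} if $\eta(x)\geq1$, and we assume only that
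\[
 p:=\bbP[\eta(0)\geq1]>0 .
\]
Let $(S^x_{n,k})_{n\geq0}$, for $x\in\bbZ^d$ and $k\geq1$, be independent
SRWs with $S^x_{0,k}=x$, independent of~$\eta$. We write $\bbP$ for the joint
law and $\bbP_\omega$ for the law given $\eta=\omega$. The {\it data at\/}~$x$
consist of $\eta(x)$ and the increments of the walks from~$x$; they form an
i.i.d.\ field. With $\min\emptyset=\infty$, put
\[
 t(x,y)=\min\{n\geq0: S^x_{n,k}=y \mbox{ for some } 1\leq k\leq\eta(x)\},
\]
\[
 T(x,y)=\inf\Big\{\sum_{i=1}^m t(x_{i-1},x_i):\ m\geq1,\ x_0=x,\ x_m=y\Big\}.
\]
Thus $T(x,y)$ is the time at which~$y$ is first visited when the process is
started from~$x$. It is infinite if~$x$ is empty, and $T(x,x)=0$ if~$x$ is
occupied. Directly from the definition,
\begin{equation}
\label{basic}
 \|x-y\|_1\leq T(x,y)\leq t(x,y),\qquad T(x,z)\leq T(x,y)+T(y,z).
\end{equation}
The visited set and its fattened version are
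\[
 \xi_n=\{x\in\bbZ^d:T(0,x)\leq n\},\qquad
 \bar\xi_n=\xi_n+(-1/2,1/2]^d .
\]
We prove the main theorem of~\cite{AMPR}, in the following form.

\begin{thm}
\label{main}
Let $d\geq1$. There is a compact convex set
${\mathcal A}={\mathcal A}(d,\nu)\subset\bbR^d$, containing a neighbourhood
of the origin, with the following property. For $\nu$-almost every~$\omega$
with $\omega(0)\geq1$, $\bbP_\omega$-a.s., for every $0<\eps<1$,
\[
 (1-\eps){\mathcal A}\subset\frac{\bar\xi_n}{n}\subset(1+\eps){\mathcal A}
 \qquad\mbox{for all sufficiently large $n$.}
\]
\end{thm}

The earlier proof has three laborious parts, and we replace each of them.

The first is a tail bound for the time needed to reach a nearby site.
In~\cite{AMP} active particles are multiplied through
$\lfloor d/2\rfloor$ nested regions, with separate arguments in low
dimensions, and in~\cite{AMPR} this construction is rerun on a class of good
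configurations. We observe that any polynomial loss of time is affordable.
So it is enough to know that the target is reached by {\it some\/} chain of
particles from a given box, however many links the chain has. This is a
connectivity question for a random directed graph, and one supermartingale
settles it (Step~1). Empty sites cost a factor~$p$ in the edge
probabilities.

The second is linear growth, obtained in~\cite{AMPR} from large deviations
for sums of dependent passage times, and in~\cite{Ku} by renormalization and
comparison with percolation. We use instead a deterministic inequality,
which needs one finite moment and no independence (Step~4).

The third is the treatment of visited sites that are empty. In~\cite{AMPR}
the particle arriving at such a site is followed until it finds an occupied
one. We look at its path {\it before\/} the arrival, and then a union bound
suffices (Step~5).

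Several ingredients are borrowed. Exploring a random graph vertex by vertex
is a classical method, see Martin-L\"of~\cite{ML} and Karp~\cite{Ka}.
Explorations of the frog model appear, for other purposes,
in~\cite{BFHM,CM}, and one that proceeds by generations underlies the much
sharper local estimates of~\cite{CKN}. Starting from the range of the first
particle, and finishing by letting many particles aim at the target, goes
back to~\cite{AMP}. The passage time between nearest occupied sites in Step~2
is that of~\cite{Ku}. The principle that a moment of order above~$d$ yields
a shape theorem for stationary passage times is due to Boivin~\cite{Bo}; see
also Bj\"orklund~\cite{Bj}. We prove the case that we need by a lattice form
of Morrey's inequality, a familiar device in stochastic homogenization.

\section{Proofs}
We write $\|\cdot\|$ for the supremum norm,
$B_R=\{x\in\bbZ^d:\|x\|\leq R\}$, and $x\sim y$ if $\|x-y\|_1=1$. The
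constants $c,C\in(0,\infty)$ depend only on $d$ and~$\nu$, and may change
from one occurrence to the next.

\medskip
\noindent
{\it Proof of Theorem~\ref{main}.}

\noindent
\underline{Step 1.} We show that a box is covered in polynomial time. The
argument rests on a statement about finite random sets.

\begin{lem}
\label{explore}
Let $\Lambda$ be a set of $N$ points, and let $F_y$, $y\in\Lambda$, be
independent random subsets of~$\Lambda$ with $|F_y|\leq L$. Suppose that
\[
 \bbP[z\in F_y]\geq q\quad\mbox{for all }y,z\in\Lambda,
 \qquad\mbox{where } qN\geq4 .
\]
Fix $V_0\subset\Lambda$ with $|V_0|\geq L$. Let $V$ be the smallest set
containing $V_0$ such that $F_y\subset V$ for all $y\in V$. Then
$\bbP[x\notin V]\leq2e^{-qN/4}$ for every $x\in\Lambda$.
\end{lem}

\noindent
{\it Proof.} Order $\Lambda$ arbitrarily. At step $j\geq1$, examine the
first point $y_j\in V_{j-1}$ not examined before, and set
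$V_j=V_{j-1}\cup F_{y_j}$. The procedure ends when $|V_j|=j$, and then
$V_j=V$; so it lasts exactly $|V|$ steps. The point~$y_j$ is determined by
the past and its set has not yet been looked at. Hence, given the past,
$F_{y_j}$ contains any prescribed point with probability at least~$q$.
Considering the first $\lceil N/2\rceil$ steps, we get
\begin{equation}
\label{large}
 \bbP[|V|>N/2,\ x\notin V]\leq(1-q)^{N/2}\leq e^{-qN/2}.
\end{equation}

It remains to bound $\bbP[|V|\leq N/2]$. Put $\theta=qN/(4L)\geq1/L$ and
$X_j=|V_j|-|V_{j-1}|$. Since $0\leq X_j\leq L$,
\[
 e^{-\theta X_j}\leq e^{-X_j/L}\leq1-\frac{X_j}{2L}.
\]
If step~$j$ takes place and $|V_{j-1}|\leq N/2$, then the conditional mean
of~$X_j$ is at least $qN/2$, so that of $e^{-\theta X_j}$ is at most
$1-\theta\leq e^{-\theta}$. Therefore
\[
 M_j=\exp\{-\theta(|V_j|-j)\},
\]
stopped as soon as $|V_j|=j$ or $|V_j|>N/2$, is a nonnegative
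supermartingale. On $\{|V|\leq N/2\}$ it stops at the value~$1$. Thus
$\bbP[|V|\leq N/2]\leq M_0\leq e^{-\theta L}=e^{-qN/4}$, and we
add~(\ref{large}). \qed

\medskip

For an SRW $(S_n)$ started at~$0$, the local central limit theorem
(see~\cite[Chapter~2]{LL}) gives $\bbP[S_n=0]\leq Cn^{-1/2}$ for all
$n\geq1$, and, for all large~$n$,
\begin{equation}
\label{lclt}
 \bbP[S_n=v]\geq cn^{-d/2}\quad\mbox{if $\|v\|\leq2\sqrt n$ and
 $n-\|v\|_1$ is even.}
\end{equation}
It also gives $\bbP[\|S_{R^2}\|>2R]\geq c$ for all large~$R$.

\begin{lem}
\label{local}
For all large integers $R$ and all $x\in B_R$,
\[
 \bbP[\eta(0)\geq1,\ T(0,x)>R^{d+3}]\leq e^{-c\sqrt R}.
\]
\end{lem}

\noindent
{\it Proof.} We may assume $x\neq0$. Take $\Lambda=B_R\setminus\{0\}$, so
that $R^d\leq N\leq CR^d$, and take $L=R$. For $y\in\Lambda$ let
\[
 F_y=\Lambda\cap\{S^y_{n,1}:R^2<n\leq R^2+R\}
\]
if $y$ is occupied, and $F_y=\emptyset$ otherwise. These sets are
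independent. For $y,z\in\Lambda$, let $H$ be the number of times
$n\in(R^2,R^2+R]$ with $S^y_{n,1}=z$. At least $\lfloor R/2\rfloor$ times in
this window have the right parity, so $\bbE H\geq cR^{1-d}$ by~(\ref{lclt}).
By the strong Markov property at the first visit in the window,
\[
 \bbE[H\mid H\geq1]\leq\sum_{n=0}^R\bbP[S_n=0]\leq C\sqrt R .
\]
Hence $\bbP[z\in F_y]=p\,\bbP[H\geq1]\geq q:=cR^{1/2-d}$, and
$qN\geq c\sqrt R\geq4$ for large~$R$.

Let $V_0=\Lambda\cap\{S^0_{n,1}:n\leq R^3\}$; this set is independent of
$(F_y)_{y\in\Lambda}$. Cut the first $R^3$ steps of the walk into $R$ blocks
of length~$R^2$. With probability at least $1-(1-c)^R$, the displacement over
some block exceeds~$2R$. The walk then leaves~$B_R$, visiting a site of each
norm $1,\ldots,R$ on the way, so $|V_0|\geq R$. Conditioning on~$V_0$ and
applying Lemma~\ref{explore}, we obtain
\[
 \bbP[x\notin V]\leq(1-c)^R+2e^{-c\sqrt R}.
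\]
If $x\in V$, there are distinct points $y_1,\ldots,y_m=x$ of~$\Lambda$ with
$y_1\in V_0$ and $y_{i+1}\in F_{y_i}$. If also $\eta(0)\geq1$, this chain
shows that $T(0,x)\leq R^3+2R^2N$, which is at most $R^{d+3}$ for
large~$R$. \qed

\medskip
\noindent
\underline{Step 2.} Next we pass to a passage time that is finite and
stationary. Let $x^*$ be the occupied site nearest to~$x$ in the norm
$\|\cdot\|$, ties being broken by the lexicographic order of $x^*-x$. Define
\[
 D(x,y)=T(x^*,y^*),\qquad
 W(x)=\max\Big\{T(x^*,x),\ \max_{y\sim x}D(x,y)\Big\}.
\]
These definitions commute with translations of the data. Also $D(x,x)=0$,
and $D$ satisfies the triangle inequality by~(\ref{basic}).

\begin{lem}
\label{moments}
All moments of $W(0)$ are finite.
\end{lem}

\noindent
{\it Proof.} Let $R$ be large. With probability at least $1-(1-p)^R$ the
box~$B_R$ contains an occupied site. In that case $\|0^*\|\leq R$, and
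$\|y^*\|\leq R+2$ for $y\sim0$. So $W(0)=T(v,w)$ for some occupied $v\in B_R$
and some $w\in v+B_{3R}$. Lemma~\ref{local} and a union bound over $(v,w)$
give
\[
 \bbP[W(0)>(3R)^{d+3}]\leq(1-p)^R+CR^{2d}e^{-c\sqrt R},
\]
which decays faster than any power of~$R$. \qed

\medskip
\noindent
\underline{Step 3.} We now identify the shape. Kingman's theorem~\cite{Ki}
says that if $\tau$ is an ergodic measure-preserving map and $f_n\geq0$ are
integrable, with $f_{m+n}\leq f_m+f_n\circ\tau^m$, then $f_n/n$ converges
a.s.\ to $\lim_n\bbE f_n/n$.

Summing along a shortest lattice path gives
$\bbE D(0,x)\leq\|x\|_1\bbE W(0)$. For $x\neq0$, translation by~$x$ is
ergodic, because the data are i.i.d. So Kingman's theorem applies to
$f_n=D(0,nx)$, and a.s., for all $x\in\bbZ^d$,
\begin{equation}
\label{rays}
 \lim_{n\to\infty}\frac{D(0,nx)}n=\mu(x):=\lim_{n\to\infty}
 \frac{\bbE D(0,nx)}n .
\end{equation}
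Clearly $\mu(kx)=k\mu(x)$ for integers $k\geq0$. The triangle inequality and
stationarity give $\mu(x+y)\leq\mu(x)+\mu(y)$. By~(\ref{basic}),
$\|x^*-x\|_1\leq W(x)$, and so $D(0,x)\geq\|x\|_1-W(0)-W(x)$. Taking
expectations at~$nx$, we find that $\|x\|_1\leq\mu(x)\leq C\|x\|_1$.
Consequently
\begin{equation}
\label{mu}
 \mu(x)\geq\|x\|_1,\qquad |\mu(x)-\mu(y)|\leq C\|x-y\| .
\end{equation}
Extend $\mu$ to $\bbQ^d$ by homogeneity and to $\bbR^d$ by continuity. The
extension is subadditive, positively homogeneous, and satisfies~(\ref{mu}).
Hence
\[
 {\mathcal A}:=\{x\in\bbR^d:\mu(x)\leq1\}
\]
is compact and convex, and contains a neighbourhood of~$0$.

\medskip
\noindent
\underline{Step 4.} Here we make~(\ref{rays}) uniform in the direction. Put
$u(x)=D(0,x)$, and note that
\begin{equation}
\label{grad}
 u(y)-u(x)\leq W(x)\qquad\mbox{whenever } y\sim x .
\end{equation}
Wiener's ergodic theorem (\cite{Wi}, see also~\cite[Chapter~6]{Kr}) says that
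the averages over~$B_n$ of an integrable stationary field on~$\bbZ^d$
converge a.s.\ to a finite limit. By Lemma~\ref{moments} it applies to
$W^{2d}$. So there is an a.s.\ finite random variable~$K$ such that
\begin{equation}
\label{K}
 \sum_{x\in B_n}W(x)^{2d}\leq K^{2d}n^d\qquad\mbox{for all } n\geq1 .
\end{equation}
In particular $W\leq K\sqrt n$ on~$B_n$. The next lemma is the lattice form
of Morrey's inequality; it uses nothing but (\ref{grad}) and~(\ref{K}).

\begin{lem}
\label{morrey}
For all $n\geq1$ and $x,y\in B_n$ we have
$|u(x)-u(y)|\leq CK\sqrt{n\|x-y\|}$.
\end{lem}

\noindent
{\it Proof.} Let $Q_r=\{0,\ldots,r-1\}^d$, and let $u_r(v)$ be the average
of~$u$ over $v+Q_r$. By Jensen's inequality and~(\ref{K}), the average of~$W$
over any translate of~$Q_r$ inside $B_{9n}$ is at most
\[
 \big(r^{-d}K^{2d}(9n)^d\big)^{1/(2d)}=3K\sqrt{n/r}.
\]
Let $v,w\in B_{5n}$ and $\|v-w\|\leq r\leq4n$. A shortest lattice path
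between $v$ and~$w$ has at most $dr$ steps and stays in~$B_{5n}$.
Sum~(\ref{grad}) along the translate of this path by $z\in Q_r$, and average
over~$z$. Doing so in both directions, we get
\begin{equation}
\label{shift}
 |u_r(v)-u_r(w)|\leq3dK\sqrt{nr}.
\end{equation}

For $x\neq y$, let $\rho$ be the power of~$2$ with
$\|x-y\|\leq\rho<2\|x-y\|$; then $\rho\leq4n$. Since $u_{2r}(x)$ is the mean
of the numbers $u_r(x+re)$, $e\in\{0,1\}^d$, (\ref{shift}) gives
$|u_{2r}(x)-u_r(x)|\leq3dK\sqrt{nr}$ for $r\leq\rho$. As $u_1=u$, summing
over $r=1,2,4,\ldots,\rho/2$ yields
$|u_\rho(x)-u(x)|\leq CK\sqrt{n\rho}$. The same holds at~$y$, and
$|u_\rho(x)-u_\rho(y)|\leq3dK\sqrt{n\rho}$ by~(\ref{shift}). \qed

\medskip

Fix an integer $k\geq1$ and let $m=\lceil n/k\rceil$. Given $x\in B_n$, round
the coordinates of $x/m$ towards zero. This produces $z\in B_k$ with
$mz\in B_n$ and $\|x-mz\|\leq m$. By Lemma~\ref{morrey} and~(\ref{mu}),
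\[
 |u(x)-\mu(x)|\leq CK\sqrt{nm}+\max_{z\in B_k}|u(mz)-m\mu(z)|+Cm .
\]
The middle term is $o(n)$ by~(\ref{rays}). Dividing by~$n$, and letting first
$n\to\infty$ and then $k\to\infty$, we conclude that
\begin{equation}
\label{uniform}
 \max_{x\in B_n}|u(x)-\mu(x)|=o(n)\qquad\mbox{$\bbP$-a.s.}
\end{equation}

\medskip
\noindent
\underline{Step 5.} The function $u$ records visits to occupied sites only.
We must check that the process cannot run far ahead of these through empty
sites.

\begin{lem}
\label{empty}
Almost surely, for all large~$n$ and every $x\in\xi_n$, there is an occupied
site $z\in\xi_n$ with $\|x-z\|\leq\sqrt n$.
\end{lem}

\noindent
{\it Proof.} Let $r=\lfloor\sqrt n\rfloor$. When $t(y,x)<\infty$, take the
lowest-numbered particle from~$y$ that hits~$x$ after $t(y,x)$ steps, and let
$\gamma(y,x)$ be its path up to that moment. Call the pair $(y,x)$
{\it bad\/} if $\|x-y\|>r$, $t(y,x)<\infty$, and $\gamma(y,x)$ contains no
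occupied site of $x+B_r$.

Both $t(y,x)$ and $\gamma(y,x)$ are functions of the data at~$y$ alone. If
$\|x-y\|>r$, the path contains at least~$r$ distinct sites of $x+B_r$, and
none of them is~$y$. Conditioning on the data at~$y$, we see that a given
pair is bad with probability at most $(1-p)^r$. Since
$\sum_n|B_n|^2(1-p)^{\lfloor\sqrt n\rfloor}<\infty$, a.s.\ for all large~$n$
there is no bad pair in $B_n\times B_n$.

Take such an~$n$ and $x\in\xi_n$. Let~$y$ be the next-to-last site of a chain
attaining $T(0,x)$. Then $y$ is occupied and $T(0,y)+t(y,x)\leq n$. In
particular $x,y\in\xi_n\subset B_n$. If $\|x-y\|\leq r$, take $z=y$.
Otherwise $\gamma(y,x)$ contains an occupied site $z\in x+B_r$, and
$T(0,z)\leq T(0,y)+t(y,z)\leq T(0,y)+t(y,x)\leq n$. \qed

\medskip
\noindent
\underline{Step 6.} To finish, fix a realization with $\eta(0)\geq1$ for
which (\ref{K}), (\ref{uniform}) and the conclusion of Lemma~\ref{empty}
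hold. Then $0^*=0$, so $u(x)=T(0,x^*)$. Let $0<\eps<1$ and let $n$ be large.
The terms $o(n)$ below do not depend on the point~$w$.

Suppose that $w\in(1-\eps)n{\mathcal A}$, and let $x$ be the site with
$w\in x+(-1/2,1/2]^d$. By~(\ref{mu}), $\mu(x)\leq(1-\eps)n+C$ and $x\in B_n$.
Hence
\[
 T(0,x)\leq T(0,x^*)+T(x^*,x)\leq u(x)+K\sqrt n\leq(1-\eps)n+o(n)\leq n,
\]
that is, $w\in\bar\xi_n$.

Conversely, suppose that $w\in\bar\xi_n$. By Lemma~\ref{empty} there is an
occupied $z\in\xi_n\subset B_n$ with $\|w-z\|\leq\sqrt n+1$. As $z^*=z$, we
have $u(z)=T(0,z)\leq n$. Hence
\[
 \mu(w)\leq\mu(z)+C\sqrt n\leq u(z)+o(n)\leq(1+\eps)n,
\]
that is, $w\in(1+\eps)n{\mathcal A}$.

Both inclusions thus hold $\bbP$-a.s.\ on $\{\eta(0)\geq1\}$. By Fubini's
theorem they hold $\bbP_\omega$-a.s.\ for $\nu$-almost every $\omega$ with
$\omega(0)\geq1$. Theorem~\ref{main} is proved. \qed

\section{Remarks about continuous time}
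Steps 1, 2 and~4 only involve the first particle of each site and upper
bounds on passage times, or else stationarity. No moment of~$\eta$ is needed
elsewhere because, in discrete time, $T(x,y)\geq\|x-y\|_1$ however many
particles there are. This inequality gave us the lower bound on~$\mu$ and
the inclusion $\xi_n\subset B_n$. It fails for walks in continuous time, and
an adaptation of the proof to that setting would need a separate bound on the
speed. Such a bound requires some condition on~$\nu$: Bezborodov, Di~Persio
and Krueger~\cite{BDK} showed that the continuous-time process can visit
infinitely many sites in finite time. We do not pursue this here.

\begin{thebibliography}{99}

\bibitem{AMP} O.S.M.~Alves, F.P.~Machado, S.Yu.~Popov (2002)
The shape theorem for the frog model.
{\it Ann. Appl. Probab.} {\bf 12}, 533--546.

\bibitem{AMPR} O.S.M.~Alves, F.P.~Machado, S.Yu.~Popov, K.~Ravishankar (2001)
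The shape theorem for the frog model with random initial configuration.
{\it Markov Process. Related Fields\/} {\bf 7}, 525--539.

\bibitem{BFHM} I.~Benjamini, L.R.~Fontes, J.~Hermon, F.P.~Machado.
On an epidemic model on finite graphs. arXiv:1610.04301.

\bibitem{BDK} V.~Bezborodov, L.~Di Persio, T.~Krueger.
The continuous-time frog model can spread arbitrarily fast. arXiv:2005.12970.

\bibitem{Bj} M.~Bj\"orklund (2010)
The asymptotic shape theorem for generalized first passage percolation.
{\it Ann. Probab.} {\bf 38}, 632--660.

\bibitem{Bo} D.~Boivin (1990)
First passage percolation: the stationary case.
{\it Probab. Theory Related Fields\/} {\bf 86}, 491--499.

\bibitem{CKN} V.H.~Can, N.~Kubota, S.~Nakajima.
Upper tail large deviation for the first passage time in the frog model on
$\bbZ^d$ with $d\geq2$. arXiv:2610.14678.

\bibitem{CM} G.O.~de Carvalho, F.P.~Machado.
The coverage ratio of the frog model on complete graphs. arXiv:2210.04968.

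\bibitem{CL} C.F.~Coletti, L.R.~de Lima.
The asymptotic shape theorem for the frog model on finitely generated abelian
groups. arXiv:1908.10123.

\bibitem{FK} R.~Fukushima, N.~Kubota.
Rate of divergence of time constant for frog model with vanishing initial
density. arXiv:2602.07763.

\bibitem{Ka} R.M.~Karp (1990)
The transitive closure of a random digraph.
{\it Random Structures Algorithms\/} {\bf 1}, 73--93.

\bibitem{Ki} J.F.C.~Kingman (1973)
Subadditive ergodic theory. {\it Ann. Probab.} {\bf 1}, 883--909.

\bibitem{Kr} U.~Krengel (1985) {\it Ergodic Theorems.} De Gruyter, Berlin.

\bibitem{Ku} N.~Kubota.
Deviation bounds for the first passage time in the frog model.
arXiv:1612.08581.

\bibitem{LL} G.F.~Lawler, V.~Limic (2010)
{\it Random Walk: A Modern Introduction.} Cambridge University Press.

\bibitem{ML} A.~Martin-L\"of (1986)
Symmetric sampling procedures, general epidemic processes and their threshold
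limit theorems. {\it J. Appl. Probab.} {\bf 23}, 265--282.

\bibitem{RS} A.F.~Ram\'\i rez, V.~Sidoravicius (2004)
Asymptotic behavior of a stochastic combustion growth process.
{\it J. Eur. Math. Soc.} {\bf 6}, 293--334.

\bibitem{TW} A.~Telcs, N.C.~Wormald (1999)
Branching and tree indexed random walks on fractals.
{\it J. Appl. Probab.} {\bf 36}, 999--1011.

\bibitem{Wi} N.~Wiener (1939)
The ergodic theorem. {\it Duke Math. J.} {\bf 5}, 1--18.

\end{thebibliography}

\end{document}
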